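\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tlambda}{\tilde{\lambda}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hy}{\hat{y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Shape-invariance by a choice of gauge]{Shape-invariance of exceptional orthogonal polynomials by a choice of gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of G\'omez-Ullate, Kamran and
  Milson that a covariant isospectral Darboux transformation preserves
  shape-invariance. In a suitable gauge the two first-order
  intertwining operators differ by $1$, and the theorem follows by
  regrouping terms. The proof also gives the new raising and lowering
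  operators in closed form. We apply it to both families of $X_m$
  Laguerre polynomials.
\end{abstract}
\maketitle

\section{Introduction}

A family of second-order operators is shape-invariant if the Darboux
transformation that deletes the ground state leads to another member
of the family \cite{gendenshtein}. This property provides raising and
lowering operators, from which the eigenfunctions can be generated.
G\'omez-Ullate, Kamran and Milson \cite{GKM10} proved that it survives
an isospectral Darboux transformation whose factorization function
depends covariantly on the parameter. They also realized the $X_m$
Laguerre polynomials by such a transformation, and so explained why
these polynomials are shape-invariant. The aim of this paper is to
prove their theorem, in the same generality, by simpler means.

Let us recall the background. By Bochner's theorem \cite{bochner}, the
only orthogonal polynomials that occur in every degree and are
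eigenfunctions of a second-order differential operator are those of
Hermite, Laguerre and Jacobi. Complete systems that begin in degree
one were found in \cite{GKM09}. Quesne related them to shape-invariant
potentials \cite{quesne1} and found examples that begin in degree two
\cite{quesne2}. The $X_m$ families, which begin in an arbitrary degree
$m$, are due to Odake and Sasaki \cite{OS1,OS2}.

Several proofs of their shape-invariance are known. Odake and Sasaki
\cite{OS3} reduce it to cubic identities among classical polynomials.
Sasaki, Tsujimoto and Zhedanov \cite{STZ} treat the Laguerre and
Jacobi potentials by Darboux-Crum transformations, and Grandati
\cite{grandati1} treats the Laguerre potentials by B\"acklund
transformations of the Riccati equation. Ramos \cite{ramos} shows that
the property is equivalent to a compatibility condition on the
superpotential. Multi-step extensions are given in
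\cite{OS4,grandati2}.

The shortest general argument known to us, and the closest to ours, is
that of \cite{GKM10}. It factorizes the transformed operator at its
ground state and forms two chains of two Darboux transformations each.
It identifies their second-order intertwiners by Crum's Wronskian
formula \cite{crum}, carries the original operator along both chains,
and cancels the common intertwiner. The gauge of the raising and
lowering operators is then found by a separate calculation for each
family.

We replace this construction by one observation. Two first-order
operators with different kernels can be rescaled to operators $E$ and
$F$ with $E-F=1$, and these commute. Up to gauge and additive
constants, two consecutive members of the family and their two
partners then take the form
\[
  \mu E+gEF,\qquad \mu E+EgF,\qquad \mu E+FgE,\qquad \mu E+EFg,
\]
where $\mu$ is a constant and $g$ is a function. The last two are
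$(\mu+Fg)E$ and $E(\mu+Fg)$, and this is the theorem. No Wronskians,
Riccati equations or intertwining relations enter the proof, and the
required factors appear with their gauge already fixed. The
permutability of Darboux transformations, on which \cite{GKM10} rests,
comes out as the identity $EF=FE$. The rescaling function is a
difference of two logarithmic derivatives. It is familiar from the
superposition formula for B\"acklund transformations
\cite{adler,grandati1}, and has an analogue in the noncommutative
Vi\`ete theorem \cite{GGRW}. We have not seen it used to make the two
operators commute.

Sections 2 and 3 recall the definitions, following \cite{GKM10}.
Section 4 constructs the $X_m$ Laguerre polynomials; the results there
are known, and are proved so that the application is self-contained.
Section 5 contains the theorem and its proof, which does not depend on
Section 4, followed by the application.

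\section{Preliminaries}

All differential operators below have rational coefficients. We write
$D=d/dx$ and identify a function with the operator of multiplication
by it. Juxtaposition denotes composition, while $A(y)$ denotes the
result of applying $A$ to $y$. A non-zero function is
\emph{quasi-rational} if it has a rational logarithmic derivative.

A second-order operator $T=pD^2+qD+r$ is \emph{exactly solvable by
polynomials} (PES) if it has real eigenpolynomials of infinitely many
degrees. With the sign convention used here, the \emph{ground state}
is the eigenpolynomial with the largest eigenvalue. An $m$-OPS is a
sequence of polynomials of degrees $m,m+1,m+2,\ldots$ that forms an
orthogonal basis of $\rL^2(I,Wdx)$, where $W$ is a positive weight
with finite moments on an interval $I$.

\section{The Darboux transformation}

A \emph{rational factorization} of $T$ and its \emph{partner operator}
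are given by
\begin{equation}
  T=BA+\lambda,\qquad \hT=AB+\lambda,
\end{equation}
where $A,B$ have order one and $\lambda$ is a constant. We can write
$A=b(D-\phi'/\phi)$, with a rational \emph{gauge} $b$ and a
quasi-rational \emph{factorization function} $\phi$. The right factor
determines the rest of the factorization:
\begin{equation}
  \label{eq:unique}
  B_1A+\lambda_1=B_2A+\lambda_2\quad\Longrightarrow\quad
  B_1=B_2,\quad \lambda_1=\lambda_2,
\end{equation}
because $(B_1-B_2)A$ has positive order unless $B_1=B_2$.

Since $\hT A=AT$, the operator $A$ preserves eigenvalue equations. A
factorization of a PES operator is \emph{isospectral} if $A$ carries
the eigenpolynomials of $T$ bijectively to those of $\hT$. It then
carries ground state to ground state.

\subsection{Shape-invariance}

Let $T_k=pD^2+q_kD+r_k$, $k\in K$, be PES operators whose ground
states $\pi_k$ have eigenvalue zero. The family is
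\emph{shape-invariant} if there are a one-to-one map $h:K\to K$,
constants $\lambda_k$ and first-order operators $A_k,B_k$ with
\begin{equation}
  \label{eq:SI}
  T_k=B_kA_k,\qquad T_{h(k)}=A_kB_k+\lambda_k,\qquad A_k(\pi_k)=0.
\end{equation}

\subsection{Covariant factorization}

Consider a second rational factorization of each $T_k$, together with
its partner:
\begin{equation}
  \label{eq:iso}
  T_k=\tB_k\tA_k+\tlambda_k,\quad \hT_k=\tA_k\tB_k+\tlambda_k,\quad
  \tA_k=b_k(D-\phi_k'/\phi_k).
\end{equation}
It is called \emph{covariant} if, for some non-zero constants $c_k$,
\begin{equation}
  \label{eq:cov}
  A_k(\phi_k)=c_k\,\phi_{h(k)}.
\end{equation}

\section{Laguerre polynomials}

We use the following classical facts \cite[Section 5.1]{szego}. For
real $k$, the polynomials
\[
  L_{k,n}(x)=\sum_{i=0}^n {n+k\choose n-i}\frac{(-x)^i}{i!},\qquad
  L_{k,-1}=0,
\]
satisfy $\cL_k(L_{k,n})=-nL_{k,n}$, where $\cL_k=xD^2+(k+1-x)D$. For
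$k>-1$ they are orthogonal on $(0,\infty)$ with weight
$W_k=x^ke^{-x}$, and have squared norms $\Gamma(n+k+1)/n!$. Comparison
of coefficients gives
\begin{eqnarray}
  \label{eq:lower}
  L_{k,n}'=-L_{k+1,n-1},\\
  \label{eq:contig}
  L_{k,n}'-L_{k,n}=-L_{k+1,n},\qquad
  xL_{k,n}'+kL_{k,n}=(n+k)L_{k-1,n}.
\end{eqnarray}
The family $T_k=\cL_k$ satisfies \eref{eq:SI} with $h(k)=k+1$ and
\begin{equation}
  \label{eq:classical}
  A_k=D,\qquad B_k=xD+k+1-x,\qquad \pi_k=1,\qquad \lambda_k=1.
\end{equation}
Fix an integer $m\geq0$. We now give the two factorizations of
\cite{GKM10}. In each case covariance is checked by one
differentiation.

\subsection{The L1 family}

Let $k>-1$ and $\xi_k(x)=L_{k,m}(-x)$. The identities \eref{eq:contig}
become
\begin{equation}
  \label{eq:xi}
  \xi_k'+\xi_k=\xi_{k+1},\qquad
  x\xi_{k+1}'+(k+1)\xi_{k+1}=(k+m+1)\xi_k.
\end{equation}
Take $\phi_k=e^x\xi_k$ and $b_k=\xi_k$. The first identity says that
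$\phi_k'=\phi_{k+1}$, which is \eref{eq:cov}, and it gives
\[
  \tA_k=\xi_kD-\xi_{k+1}=\xi_k(D-1)-\xi_k'.
\]
By \eref{eq:xi}, $(xD+k+1)\tA_k=\xi_k(\cL_k-k-m-1)$. Thus
\eref{eq:iso} holds with
\begin{eqnarray}
  \tB_k=\xi_k^{-1}(xD+k+1),\qquad \tlambda_k=k+m+1,\\
  \hT_k=\cL_{k+1}+m-2(\xi_k'/\xi_k)(xD+k+1).
\end{eqnarray}

\subsection{The L2 family}

Let $k>m$ and $\eta_k(x)=L_{-k,m}(x)$. This time \eref{eq:contig}
becomes
\begin{equation}
  \label{eq:eta}
  x\eta_k'-k\eta_k=(m-k)\eta_{k+1},\qquad
  \eta_{k+1}'-\eta_{k+1}=-\eta_k.
\end{equation}
Take $\phi_k=x^{-k}\eta_k$ and $b_k=x\eta_k$. The first identity says
that $\phi_k'=(m-k)\phi_{k+1}$, which is \eref{eq:cov}, and it gives
\[
  \tA_k=x\eta_kD+(k-m)\eta_{k+1}=\eta_k(xD+k)-x\eta_k'.
\]
By \eref{eq:eta}, $(D-1)\tA_k=\eta_k(\cL_k-k+m)$. Thus \eref{eq:iso}
holds with
\begin{eqnarray}
  \tB_k=\eta_k^{-1}(D-1),\qquad \tlambda_k=k-m,\\
  \hT_k=\cL_{k-1}-m-2x(\eta_k'/\eta_k)(D-1).
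\end{eqnarray}

\subsection{Orthogonality and completeness}

To treat the families together, let $(\theta_k,\epsilon)$ stand for
$(\xi_k,1)$ in the L1 case and for $(\eta_k,-1)$ in the L2 case. The
$X_m$ Laguerre polynomials are
\begin{equation}
  \hy_{k,j}=-\tA_k(L_{k,j}),\qquad j=0,1,2,\ldots,
\end{equation}
and they satisfy $\hT_k(\hy_{k,j})=-j\,\hy_{k,j}$. We label them by
the parameter of the classical operator. In the notation of
\cite{GKM10} they are $L^{\rm I}_{k+1,m,m+j}$ and
$L^{\rm II}_{k-1,m,m+j}$, and $\hT_k$ is $\cL^{\rm I}_{k+1,m}$ or
$\cL^{\rm II}_{k-1,m}$.

The orthogonality argument below is that of \cite{GKM10}. For
completeness, which was deferred there, we borrow from \cite{GKM12}
the idea of using the multiples of $\theta_k^2$. A full spectral
analysis can be found in \cite{LLMS}.

\begin{prop}
  \label{prop:ops}
  Both factorizations are isospectral. The polynomials $\hy_{k,j}$
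  form an $m$-OPS on $(0,\infty)$ with weight
  $\hW_k=x^{k+\epsilon}e^{-x}/\theta_k^2$, and
  \begin{equation}
    \label{eq:norm}
    \int_0^\infty \hy_{k,i}\,\hy_{k,j}\,\hW_k\,dx
    =(j+\tlambda_k)\frac{\Gamma(j+k+1)}{j!}\,\delta_{ij}.
  \end{equation}
\end{prop}
\emph{Proof.}
In the stated ranges of $k$, the coefficients of $\theta_k$ are
non-zero and of one sign, so $\theta_k$ has no zero in $[0,\infty)$.
As $k+\epsilon>-1$, the weight has finite moments. The leading term of
$\tA_k(x^j)$ is that of $-x^j\xi_k$ or of $(j+k-m)x^j\eta_k$. Hence
$\deg\hy_{k,j}=m+j$.

Put $\psi=x^{k+1}$ in the L1 case and $\psi=e^{-x}$ in the L2 case.
The product rule, applied to $f/\phi_k$ and $\psi y$, gives
\[
  (\psi fy/\phi_k)'=\tA_k(f)\,y\,\hW_k+f\,\tB_k(y)\,W_k.
\]
If $f,y$ are rational with no pole in $[0,\infty)$, then
$\psi fy/\phi_k$ vanishes at $0$ and $\infty$, so the right-hand side
has integral zero. Taking $f=L_{k,i}$ and $y=\tA_k(L_{k,j})$, for
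which $\tB_k(y)=-(j+\tlambda_k)L_{k,j}$, we get \eref{eq:norm}. Taking
$f=\tB_k(z)$, with $y,z$ polynomials, we see that $\hT_k$ is symmetric
on polynomials.

Next, $\tA_k\theta_k$ equals $\theta_k^2(D-1)$ or $\theta_k^2(xD+k)$.
The operators in parentheses are bijective on polynomials, so the span
of the $\hy_{k,j}$ contains every $x^n\theta_k^2$. Suppose that
$f\in\rL^2(\hW_kdx)$ is orthogonal to this span. Then all moments of
$fx^{k+\epsilon}e^{-x}$ on $(0,\infty)$ vanish. By the Cauchy-Schwarz
inequality, the Fourier transform of this function is analytic in the
strip $|{\rm Im}\,t|<1/2$. Its derivatives at $0$ all vanish, so
$f=0$.

Finally, by symmetry, an eigenpolynomial of $\hT_k$ is orthogonal to
every $\hy_{k,j}$ with a different eigenvalue. By completeness it is a
multiple of one of the $\hy_{k,j}$, so the factorization is
isospectral. QED

\section{Shape-invariance of the exceptional polynomials}

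We return to the general setting of Section 3 and prove the theorem of
\cite[Section 5]{GKM10}.

\begin{thm}
  \label{thm:main}
  Assume \eref{eq:SI}, \eref{eq:iso} and \eref{eq:cov}. Then there are
  first-order operators $\hA_k,\hB_k$ with rational coefficients such
  that
  \begin{eqnarray}
    \label{eq:main}
    \hT_k=\hB_k\hA_k,\qquad \hT_{h(k)}=\hA_k\hB_k+\lambda_k,\\
    \label{eq:perm}
    \hA_k\tA_k=\tA_{h(k)}A_k.
  \end{eqnarray}
  In particular, $\hA_k$ annihilates $\tA_k(\pi_k)$. Hence the
  partners of a shape-invariant family under a covariant isospectral
  factorization are shape-invariant, with the same $h$ and
  $\lambda_k$.
\end{thm}
\emph{Proof.}
We first choose the gauge. Fix $k$, put $l=h(k)$, and write
$A_k=a(D-v)$ and $\tA_k=b_k(D-w)$. Let $u=w-v$. Covariance says that
$au\phi_k=c_k\phi_l$, so $u\neq0$ and we may define
\[
  E=u^{-1}(D-v),\qquad F=u^{-1}(D-w)=E-1.
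\]
With $\alpha=au$, $\beta=b_ku$ and $\gamma=b_lau^2$, we have
\begin{equation}
  \label{eq:gauge}
  A_k=\alpha E,\qquad \tA_k=\beta F,\qquad \tA_l\,\alpha=\gamma F.
\end{equation}
The last equality holds because both sides are first-order operators
that annihilate $\phi_k$ and have leading coefficient $b_l\alpha$.
Absorb these functions into the left factors by setting $X=B_k\alpha$,
$Y=\tB_k\beta$ and $Z=\alpha^{-1}\tB_l\gamma$. With $\mu=\tlambda_k$
and $\nu=\tlambda_l-\lambda_k$, the two factorizations of $T_k$ and
the two of $T_l$ read
\begin{equation}
  \label{eq:hyp}
  XE=YF+\mu,\qquad EX=ZF+\nu.
\end{equation}

Now let $g=Y-X$. Since $F=E-1$, the first equation gives
\begin{equation}
  \label{eq:XY}
  Y=\mu+gE,\qquad X=\mu+gF.
\end{equation}
Hence $EX=(\mu+Eg)F+\mu$. By \eref{eq:unique}, the second equation
gives $Z=\mu+Eg$ and $\nu=\mu$. As $E$ and $F$ commute, the two
partners are
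\begin{eqnarray*}
  \beta^{-1}\hT_k\,\beta=FY+\mu=\mu E+FgE=(\mu+Fg)E,\\
  \gamma^{-1}(\hT_l-\lambda_k)\gamma=FZ+\mu=\mu E+FEg=E(\mu+Fg).
\end{eqnarray*}
This is \eref{eq:main}, with
\begin{equation}
  \label{eq:hats}
  \hA_k=\gamma E\beta^{-1},\qquad \hB_k=\beta(\mu+Fg)\gamma^{-1}.
\end{equation}
Here $\hB_k$ has order one because $\hT_k$ has order two. By
\eref{eq:gauge}, relation \eref{eq:perm} is $\gamma EF=\gamma FE$. QED

\medskip

The operators \eref{eq:hats} are easily expressed through the original
ones. Both $X$ and $Y$ have leading coefficient $pu$, so $g$ is a
function, and the leading coefficients in \eref{eq:XY} give $g=pu^2$.
Moreover $\mu+Fg=g^{-1}Xg$. Therefore
\begin{equation}
  \label{eq:closed}
  \hA_k=b_{h(k)}u\,A_k\,\frac{1}{b_ku},\qquad
  \hB_k=\frac{b_k}{pu}\,B_k\,\frac{pu}{b_{h(k)}},\qquad
  u=\frac{\phi_k'}{\phi_k}-\frac{\pi_k'}{\pi_k}.
\end{equation}

Let us apply this to the factorizations of Section 4. They are
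covariant, and isospectral by Proposition \ref{prop:ops}, so both
families of $X_m$ Laguerre operators are shape-invariant:
\begin{equation}
  \label{eq:LSI}
  \hT_k=\hB_k\hA_k,\qquad \hT_{k+1}=\hA_k\hB_k+1,\qquad
  \hA_k(\hy_{k,0})=0.
\end{equation}
In both cases $p=x$, $b_ku=c_k\theta_{k+1}$ and
$x^{-\epsilon}B_kx^{\epsilon}=B_{k+\epsilon}$. Thus \eref{eq:closed}
becomes
\begin{equation}
  \label{eq:Lops}
  \hA_k=\frac{\theta_{k+1}^2}{\theta_k}\,D\,\frac{1}{\theta_{k+1}},\qquad
  \hB_k=\frac{\theta_k^2}{\theta_{k+1}}\,
  (xD+k+\epsilon+1-x)\,\frac{1}{\theta_k}.
\end{equation}
After the shift of labels described in Section 4, these are the type I
and type II operators of \cite{GKM10}. Finally, for $j\geq1$,
\begin{equation}
  \label{eq:ladder}
  \hA_k(\hy_{k,j})=-\hy_{k+1,j-1},\qquad
  \hB_k(\hy_{k+1,j-1})=j\,\hy_{k,j}.
\end{equation}
The lowering relation follows on applying \eref{eq:perm} to $L_{k,j}$
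and using \eref{eq:lower}. The raising relation follows on applying
$\hB_k$ to the lowering one.

The inequalities on $k$ are needed only for Proposition
\ref{prop:ops} and for $c_k\neq0$. The identities
\eref{eq:LSI}--\eref{eq:ladder} therefore hold for every real $k$,
the value $k=m$ of the L2 family being obtained by continuity.

\end{document}
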